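\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\cp}{A\times_{\alpha}\Z}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\sect}[1]{\par\vspace{7mm}\noindent{\large\bf #1}\par\nopagebreak\vspace{4mm}}

\begin{document}

\begin{center}
{\Large\bf An Elementary Proof of Brown's AF Embedding Theorem for Crossed Products by the Integers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{quote}\small
{\sc Abstract.} N.~P.~Brown proved that a stably finite crossed product of an AF algebra by $\Z$ embeds into an AF algebra. We give a short proof of this theorem and of its K-theoretic criterion. The target algebra is built from the minimal nonnegative integer solutions of systems of linear equations. The embedding comes from one explicit conjugation formula.
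\end{quote}
\vspace{4mm}

Let $A$ be an AF algebra and $\alpha\in\Aut(A)$. If $\cp$ is to sit inside an AF algebra, it has to be quasidiagonal, and hence stably finite. Stable finiteness in turn restricts the action of $\alpha$ on $K_0(A)$, because every projection $p$ becomes equivalent to $\alpha(p)$ in the crossed product. The restriction concerns the following subgroup.

\head{Definition 0.1} Put $H_\alpha=\{\alpha_*(x)-x : x\in K_0(A)\}$.

\medskip
Following Pimsner's work on commutative algebras ([Pi]) and Voiculescu's on automorphisms with an approximately inner power ([Vo]), Brown showed that there is no further obstruction.

\head{Theorem 0.2} (Brown, [Br]) {\em For any automorphism $\alpha$ of an AF algebra $A$, with or without unit, these four conditions are equivalent:
\begin{enumerate}
\item $\cp$ is AF embeddable;
\item $\cp$ is quasidiagonal;
\item $\cp$ is stably finite;
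\item $H_\alpha\cap K_0^+(A)=\{0\}$.
\end{enumerate}}

The difficult implication is $(4)\Rightarrow(1)$. We keep Brown's division of it into two steps, and replace the machinery in each by a direct argument.

The algebraic step embeds $A$ into an AF algebra $B$ so that $H_\alpha$ vanishes in $K_0(B)$. In [Br] this uses a lemma of Spielberg on ordered groups (Lemma 1.14 in [Sp]), the Effros--Handelman--Shen theorem, and the existence part of Elliott's classification. Here we write down the finite dimensional stages of $B$ using linear algebra over $\Z$.

The analytic step passes from $A$ to $\cp$. In [Br] one tensors $B$ with a UHF algebra carrying an automorphism with the Rohlin property, proves a stabilization lemma after Evans and Kishimoto, and embeds $\cp$ into a second crossed product. That crossed product must then be embedded into an AF algebra, which takes a further result of Voiculescu. Here we tensor with a single unitary of the CAR algebra. The automorphism it defines is inner, so it lacks the Rohlin property, but it has exact towers of every height $2^n$, and these suffice. The construction therefore stays inside an AF algebra, and no second embedding theorem is needed. The stabilization lemma reduces to an algebraic identity and the bound $|e^{it}-1|\le |t|$.

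We know of no earlier proof of $(4)\Rightarrow(1)$ in full generality other than Brown's. Rainone ([Ra]) extended the equivalence of (2), (3) and (4) to free groups, with the MF property in place of quasidiagonality. The embedding theorems of Lin ([Li]) and Schafhauser ([S2]) require a faithful trace, while Gabe's ([Ga]) concerns traceless algebras. The extension to Cuntz--Pimsner algebras in [S1] relies on Theorem 0.2. See [S3] for a recent survey.

Section 1 lists the textbook facts that we use.

Section 2 contains the analytic step.

Section 3 contains the algebraic step and the proof of Theorem 0.2.

Section 4, which is not needed for Theorem 0.2, shows that the same construction gives Brown's control of the embedding on $K_0$.

\sect{Section 1: Preliminaries}

As in [Br], AF algebras are separable. We write $\N=\{0,1,2,\dots\}$. A {\em nest} in a unital AF algebra $A$ is an increasing sequence $\{A_n\}_{n\ge1}$ of finite dimensional C$^*$-subalgebras containing $1_A$ whose union, denoted $A_\infty$, is dense. A projection {\em over} $A$ is a projection in a matrix algebra over $A$. The first three facts can be found in Chapters III and IV of [Da].

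\head{Fact 1.1} {\em If $A$ is AF, then $K_0(A)$ is torsion free and is generated by the cone $K_0^+(A)$ of classes of projections over $A$. Projections with the same class are equivalent; in particular, a nonzero projection has nonzero class. The functor $K_0$ commutes with inductive limits.}

\head{Fact 1.2} {\em Let $F$ be a finite dimensional C$^*$-algebra with $d$ simple summands, so that $(K_0(F),K_0^+(F))=(\Z^d,\N^d)$. Unital finite dimensional representations $\sigma$ of $F$ are classified up to unitary equivalence by their multiplicity vectors $m\in\N^d$. Every vector occurs, and $\sigma_*:K_0(F)\to\Z$ is the map $x\mapsto\langle m,x\rangle$. Consequently, two unital $*$-homomorphisms between finite dimensional C$^*$-algebras which agree on $K_0$ are unitarily equivalent.}

\head{Fact 1.3} (Theorem III.3.5 in [Da]) {\em If $\{A_n\}$ and $\{A_n'\}$ are nests in a unital AF algebra $A$, then $yA'_\infty y^*=A_\infty$ for some unitary $y\in A$.}

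\medskip
Let $u_\alpha$ be the canonical unitary multiplier of $\cp$, so that $u_\alpha au_\alpha^*=\alpha(a)$. There is a faithful conditional expectation $E:\cp\to A$ with $E(\sum_j a_ju_\alpha^j)=a_0$ on finite sums (Section VIII.2 in [Da]). It gives the usual way of making a covariant representation faithful.

\head{Lemma 1.4} {\em Let $\psi:A\to D$ be a unital embedding of C$^*$-algebras, and let $U\in D$ be a unitary with $U\psi(a)U^*=\psi(\alpha(a))$ for all $a\in A$. If $z$ is a unitary with spectrum $\T$, then
\[
a\mapsto\psi(a)\otimes1,\qquad u_\alpha\mapsto U\otimes z
\]
defines an embedding $\rho:\cp\to D\otimes C^*(z)$.}

\head{Proof} The universal property gives $\rho$. Identify $D\otimes C^*(z)$ with $C(\T,D)$. Then $\int_\T\rho(x)(\lambda)\,d\lambda=\psi(E(x))$ for normalized Haar measure, as one checks on finite sums. Thus $\rho(x)=0$ implies $E(x^*x)=0$, and so $x=0$. $\Box$

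\sect{Section 2: Exact Rohlin Towers}

Let $\M=\bigotimes_{m\ge1}M_2$ be the CAR algebra. The following unitary is familiar from the embedding of the Bunce--Deddens algebra into $\M$ (cf.\ [Vo]). It is fixed for the rest of the paper.

\head{Example 2.1} Put
\[
z_n=\bigotimes_{m=1}^{n}\begin{pmatrix}1&0\\0&e^{2\pi i/2^m}\end{pmatrix}\in M_{2^n}\subset\M .
\]
Since $\|z_{n+1}-z_n\|\le\pi/2^n$, these unitaries converge to a unitary $z\in\M$. In the diagonal subalgebra of $\M$, it is the function $(t_m)\mapsto\exp(2\pi i\sum_m t_m2^{-m})$ on sequences of zeros and ones. Hence its spectrum is $\T$.

Let $k=2^n$. The eigenvalues of $z_n\in M_k$ are the $k$th roots of unity, each occurring once, so $z_n$ is unitarily equivalent to the cyclic shift on $\mathbb C^k$. Moreover $\Ad z=\Ad z_n$ on $M_k$, because the later tensor factors commute with $M_k$. So there are projections $e_0,\dots,e_{k-1}\in\M$ with
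\[
\sum_{j=0}^{k-1}e_j=1,\qquad ze_jz^*=e_{j+1}\quad(\text{indices modulo }k).
\]

We use these towers to spread the difference between two unitaries over $k$ steps. This is the idea of Berg's technique ([Be]) and of the stabilization lemmas in [HO], [EK] and [Br]. In our setting the towers are exact and lie in a separate tensor factor, and one $k$th root replaces the paths of unitaries.

\head{Lemma 2.2} {\em Let $B$ be a unital AF algebra with a nest $\{B_n\}$, let $u,v\in B_\infty$ be unitaries, and let $k\ge2$ be a power of $2$. There is a unitary $w\in B\otimes\M$ such that
\begin{enumerate}
\item[(a)] $\|w(u\otimes z)w^*-v\otimes z\|\le\pi/k$;
\item[(b)] $w$ commutes with $b\otimes1$ whenever $b\in B$ and $u^jbu^{-j}=v^jbv^{-j}$ for all $|j|\le k$.
\end{enumerate}}

\head{Proof} The unitary $v^{-k}u^k$ has finite spectrum. Apply to it the function $e^{it}\mapsto e^{it/k}$, $-\pi<t\le\pi$. The result is a unitary $r$, which is a polynomial in $v^{-k}u^k$, with
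\[
r^k=v^{-k}u^k,\qquad \|r-1\|\le\pi/k .
\]
Take a tower $e_0,\dots,e_{k-1}$ from Example 2.1 and define
\[
w_j=v^jr^ju^{-j}\quad(0\le j\le k),\qquad w=\sum_{j=0}^{k-1}w_j\otimes e_j .
\]
Since $ze_j=e_{j+1}z$ and $w_k=1=w_0$, we have
\[
w(u\otimes z)w^*=\sum_{j=0}^{k-1}w_{j+1}uw_j^*\otimes ze_j=\sum_{j=0}^{k-1}v^{j+1}rv^{-j}\otimes ze_j .
\]
Subtracting $v\otimes z$ leaves $(1\otimes z)\sum_jv^{j+1}(r-1)v^{-j}\otimes e_j$, which has norm $\|r-1\|$. This proves (a).

For (b), fix $0\le j<k$ and put $c=u^{-j}bu^j=v^{-j}bv^j$. The hypothesis on $b$, with exponent $k-j$, says that $u^kcu^{-k}=v^kcv^{-k}$. So $c$ commutes with $v^{-k}u^k$, and hence with $r$. Therefore
\[
w_jbw_j^*=v^jr^jcr^{-j}v^{-j}=v^jcv^{-j}=b.\qquad\Box
\]

We say that a unitary $u$ {\em implements} $\alpha$ on a set $X$ if $uau^*=\alpha(a)$ for all $a\in X$. Lemma 2.2 lets us apply the standard device of conjugating partial solutions into a Cauchy sequence.

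\head{Proposition 2.3} {\em Let $A\subset B$ be a unital inclusion of AF algebras with nests $\{A_n\}$ and $\{B_n\}$, and let $\alpha\in\Aut(A)$ satisfy $\alpha(A_\infty)=A_\infty$. Suppose that for each $n$ some unitary in $B_\infty$ implements $\alpha$ on $A_n$. Then there is an embedding
\[
\rho:\cp\to B\otimes\M\otimes\M
\]
whose restriction to each $A_n$ is unitarily equivalent to $a\mapsto a\otimes1\otimes1$.}

\head{Proof} The sets $X_n=\bigcup_{|j|\le2^n}\alpha^j(A_n)$ increase with $n$, and each lies in some $A_m$. Choose a unitary $u_n\in B_\infty$ implementing $\alpha$ on $X_n$. By induction on $|j|$,
\[
u_n^jau_n^{-j}=\alpha^j(a)=u_{n+1}^jau_{n+1}^{-j}\qquad(a\in A_n,\ |j|\le2^n).
\]
Lemma 2.2 thus gives a unitary $W_n\in B\otimes\M$ which commutes with $A_n\otimes1$ and satisfies
\[
\|W_n(u_{n+1}\otimes z)W_n^*-u_n\otimes z\|\le\pi/2^n .
\]
Put $V_1=1$ and $V_{n+1}=V_nW_n$, and define
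\[
U_n=V_n(u_n\otimes z)V_n^*,\qquad \psi_n(a)=V_n(a\otimes1)V_n^*\quad(a\in A).
\]
Then $\|U_{n+1}-U_n\|\le\pi/2^n$, so the $U_n$ converge to a unitary $U\in B\otimes\M$. Also $\psi_{n+1}=\psi_n$ on $A_n$, so there is a unital embedding $\psi:A\to B\otimes\M$ which equals $\psi_n$ on $A_n$ for every $n$.

Let $a\in A_\infty$. For all large $n$, both $a$ and $\alpha(a)$ lie in $A_n$, and then $U_n\psi(a)U_n^*=\psi(\alpha(a))$. Hence $U\psi(a)U^*=\psi(\alpha(a))$, and by continuity this holds for all $a\in A$. Now apply Lemma 1.4. $\Box$

\sect{Section 3: Characterizing AF Embeddability}

We have yet to find $B$. This takes two classical facts about linear equations. Part (a) below is Gordan's lemma ([Go]), proved by Dickson's argument ([Di]), and part (b) is Stiemke's theorem ([St]). We include the proofs.

\head{Lemma 3.1} {\em Let $L$ be a subgroup of $\Z^d$ with $L\cap\N^d=\{0\}$, and put
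\[
S(L)=\{m\in\N^d:\langle m,x\rangle=0\text{ for all }x\in L\}.
\]
\begin{enumerate}
\item[(a)] The additive monoid $S(L)$ is finitely generated.
\item[(b)] Some element of $S(L)$ has all its coordinates positive.
\end{enumerate}}

\head{Proof} (a) Order $\N^d$ coordinatewise. If $m'\le m$ are in $S(L)$, then so is $m-m'$. By induction on the sum of the coordinates, the minimal elements of $S(L)\setminus\{0\}$ therefore generate $S(L)$. They are pairwise incomparable. But every infinite sequence in $\N^d$ has a nondecreasing subsequence, as one sees by treating one coordinate at a time. So there are only finitely many of them.

(b) Recall that the rational points are dense in any subspace of $\R^d$ defined by rational equations. Let $V$ be the real span of $L$, and let $\Delta$ be the convex hull of the standard basis vectors $\delta_1,\dots,\delta_d$.

Suppose that $x\in V\cap\Delta$. Approximate $x$ by a rational point of $V$ which vanishes in the coordinates where $x$ does. A close enough approximation is nonzero and nonnegative, and a positive multiple of it lies in $L$. This contradicts the hypothesis, so $V\cap\Delta=\emptyset$.

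Let $P$ be the orthogonal projection onto $V^\perp$, and let $y$ be the point of least norm in the compact convex set $P(\Delta)$. Then $y\ne0$, and
\[
\langle y,\delta_i\rangle=\langle y,P\delta_i\rangle\ge\|y\|^2>0\qquad(1\le i\le d).
\]
Take a rational point of $V^\perp$ close to $y$ and clear denominators. $\Box$

\medskip
The next statement is the form of Spielberg's lemma ([Sp]) that we need. Its proof uses locally defined positive functionals on $K_0$, which also play a role in [Ra]. Finite generation is what lets us assemble them into an inductive system.

\head{Proposition 3.2} {\em Let $A$ be a unital AF algebra with a nest $\{A_n\}$, and let $H$ be a subgroup of $K_0(A)$ with $H\cap K_0^+(A)=\{0\}$. Then there are a unital AF algebra $B$ with a nest $\{B_n\}$ and a unital embedding $\varphi:A\to B$ such that $\varphi(A_n)\subset B_n$ for all $n$ and $\varphi_*(H)=\{0\}$.}

\head{Proof} Let $L_n\subset K_0(A_n)=\Z^{d_n}$ be the inverse image of $H$. By Fact 1.1, $L_n\cap\N^{d_n}=\{0\}$. Call a unital finite dimensional representation $\sigma$ of $A_n$ {\em admissible} if $\sigma_*(L_n)=\{0\}$, that is, if its multiplicity vector lies in $S(L_n)$.

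By Lemma 3.1(a), we can choose finitely many representations $\sigma_i:A_n\to M_{t_i}$ whose multiplicity vectors generate $S(L_n)$. Put
\[
C_n=\bigoplus_iM_{t_i},\qquad \varphi_n=\bigoplus_i\sigma_i:A_n\to C_n .
\]
Any admissible representation is unitarily equivalent to a direct sum of copies of the $\sigma_i$. Hence:
\begin{itemize}
\item[$(*)$] every admissible representation of $A_n$ equals $\theta\circ\varphi_n$ for some unital representation $\theta$ of $C_n$.
\end{itemize}

We use $(*)$ twice. First, $A_n$ has a faithful admissible representation by Lemma 3.1(b), so $\varphi_n$ is injective. Second, the map $K_0(A_n)\to K_0(A_{n+1})$ carries $L_n$ into $L_{n+1}$, so each summand of $\varphi_{n+1}$ restricts to an admissible representation of $A_n$. This yields a unital $*$-homomorphism $\theta_n:C_n\to C_{n+1}$ with
\[
\theta_n\circ\varphi_n=\varphi_{n+1}|_{A_n}.
\]

Let $B=\varinjlim(C_n,\theta_n)$, and let $B_n$ be the image of $C_n$ in $B$. The $\varphi_n$ induce a unital $*$-homomorphism $\varphi:A\to B$ with $\varphi(A_n)\subset B_n$. Although the $\theta_n$ need not be injective, $\varphi$ is isometric, since $\|\varphi(a)\|=\lim_n\|\varphi_n(a)\|=\|a\|$ for $a\in A_\infty$. Finally, each element of $H$ comes from some $L_n$, and $(\varphi_n)_*$ vanishes on $L_n$. $\Box$

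\head{Proof of Theorem 0.2} The first three implications are proved as in [Br].

$(1)\Rightarrow(2)\Rightarrow(3)$. AF algebras are quasidiagonal, quasidiagonality passes to subalgebras, and quasidiagonal C$^*$-algebras are stably finite (Section 7.1 in [BO]).

$(3)\Rightarrow(4)$. Suppose that $\alpha_*(x)-x=[f]$ for a projection $f$ over $A$. Write $x=[p]-[q]$ with $p,q$ projections over $A$. By Fact 1.1,
\[
\alpha(p)\oplus q\sim p\oplus\alpha(q)\oplus f .
\]
Over $\cp$, the partial isometry $(1\otimes u_\alpha)p$ gives $p\sim\alpha(p)$, and likewise $q\sim\alpha(q)$. Thus $p\oplus q\sim p\oplus q\oplus f$ over $\cp$, and stable finiteness forces $f=0$.

$(4)\Rightarrow(1)$. We first reduce to the unital case. Let $\tilde A$ be $A$ with a unit adjoined. Then $K_0(\tilde A)=K_0(A)\oplus\Z[1]$ and $H_{\tilde\alpha}=H_\alpha$. A projection over $\tilde A$ whose class lies in $K_0(A)$ has scalar part zero, so $K_0^+(\tilde A)\cap K_0(A)=K_0^+(A)$. Hence (4) holds for $\tilde\alpha$. Since $\cp$ is an ideal of $\tilde A\times_{\tilde\alpha}\Z$, we may assume that $A$ is unital.

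Fix a nest $\{A_n\}$. Fact 1.3, applied to the nest $\{\alpha(A_n)\}$, gives a unitary $y\in A$ with $y\alpha(A_\infty)y^*=A_\infty$. Replacing $\alpha$ by $\Ad y\circ\alpha$, and $u_\alpha$ by $yu_\alpha$, changes neither $H_\alpha$ nor the inclusion $A\subset\cp$. So we may also assume that $\alpha(A_\infty)=A_\infty$.

Apply Proposition 3.2 with $H=H_\alpha$, and identify $A$ with $\varphi(A)\subset B$. For each $n$, the inclusion of $A_n$ and the map $\alpha|_{A_n}$ take values in $B_\infty$ and induce the same homomorphism $K_0(A_n)\to K_0(B)$. Since $K_0(A_n)$ is finitely generated, for large $m$ they take values in $B_m$ and induce the same homomorphism into $K_0(B_m)$. By Fact 1.2, a unitary of $B_m$ implements $\alpha$ on $A_n$. Proposition 2.3 now embeds $\cp$ into the AF algebra $B\otimes\M\otimes\M$. $\Box$

\sect{Section 4: K-Theory}

Since $K_1(A)=0$, the Pimsner--Voiculescu exact sequence ([PV]) shows that the inclusion $A\subset\cp$ induces an isomorphism $K_0(A)/H_\alpha\cong K_0(\cp)$. With this identification, our construction also proves Theorem 5.5 and Corollary 5.6 of [Br].

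\head{Theorem 4.1} (Brown) {\em Let $A$ be AF and $\alpha\in\Aut(A)$. Let $H\supset H_\alpha$ be a subgroup of $K_0(A)$ such that $H\cap K_0^+(A)=\{0\}$ and $K_0(A)/H$ is torsion free. Then there is an embedding $\rho$ of $\cp$ into an AF algebra with $\ker\rho_*=H/H_\alpha$.}

\head{Proof} We need an embedding $\rho$ with $\ker(\rho|_A)_*=H$. The hypotheses on $H$ persist in $K_0(\tilde A)$, so we may make the two reductions in the proof of $(4)\Rightarrow(1)$. Carry out that proof with $H$ in place of $H_\alpha$, keeping the notation of Proposition 3.2.

By the last assertion of Proposition 2.3, $(\rho|_A)_*$ is $\varphi_*$ followed by the canonical map
\[
K_0(B)\to K_0(B\otimes\M\otimes\M)=K_0(B)\otimes\Z[1/2].
\]
This map is injective because $K_0(B)$ is torsion free. So it remains to show that $\ker\varphi_*\subset H$.

If $\varphi_*(x)=0$, then for some $n$ the element $x$ comes from some $x'\in K_0(A_n)$ with $(\varphi_n)_*(x')=0$. Thus $x'$ is orthogonal to $S(L_n)$. Any integer vector orthogonal to $L_n$ is a difference of two elements of $S(L_n)$, as one sees by adding a large multiple of the vector in Lemma 3.1(b). Hence $x'$ lies in the rational span of $L_n$. A positive multiple of $x$ therefore lies in $H$, and so does $x$. $\Box$

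\head{Corollary 4.2} (Brown) {\em Under the conditions of Theorem 0.2, some AF embedding of $\cp$ is rationally injective on $K_0$.}

\head{Proof} Let $H=\{x\in K_0(A): kx\in H_\alpha\text{ for some }k\ge1\}$. Then $K_0(A)/H$ is torsion free, and $H\cap K_0^+(A)=\{0\}$ by (4) and Fact 1.1. Theorem 4.1 gives an embedding whose kernel on $K_0$ is $H/H_\alpha$, the torsion subgroup. $\Box$

\sect{References}

{\small
\begin{itemize}
\item[{[Be]}] I.~D.~Berg, On approximation of normal operators by weighted shifts, Michigan Math.\ J.\ 21 (1974), 377--383.
\item[{[Br]}] N.~P.~Brown, AF embeddability of crossed products of AF algebras by the integers, J.\ Funct.\ Anal.\ 160 (1998), 150--175. Numbering as in arXiv:funct-an/9710004.
\item[{[BO]}] N.~P.~Brown and N.~Ozawa, {\em C$^*$-Algebras and Finite-Dimensional Approximations}, Amer.\ Math.\ Soc., 2008.
\item[{[Da]}] K.~R.~Davidson, {\em C$^*$-Algebras by Example}, Amer.\ Math.\ Soc., 1996.
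\item[{[Di]}] L.~E.~Dickson, Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors, Amer.\ J.\ Math.\ 35 (1913), 413--422.
\item[{[EK]}] D.~E.~Evans and A.~Kishimoto, Trace scaling automorphisms of certain stable AF algebras, Hokkaido Math.\ J.\ 26 (1997), 211--224.
\item[{[Ga]}] J.~Gabe, Traceless AF embeddings and unsuspended $E$-theory, Geom.\ Funct.\ Anal.\ 30 (2020), 323--333.
\item[{[Go]}] P.~Gordan, Ueber die Aufl\"osung linearer Gleichungen mit reellen Coefficienten, Math.\ Ann.\ 6 (1873), 23--28.
\item[{[HO]}] R.~H.~Herman and A.~Ocneanu, Stability for integer actions on UHF C$^*$-algebras, J.\ Funct.\ Anal.\ 59 (1984), 132--144.
\item[{[Li]}] H.~Lin, AF-embedding of crossed products of AH-algebras by $\Z$ and asymptotic AF-embedding, arXiv:math/0612529.
\item[{[Pi]}] M.~Pimsner, Embedding some transformation group C$^*$-algebras into AF-algebras, Ergodic Theory Dynam.\ Systems 3 (1983), 613--626.
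\item[{[PV]}] M.~Pimsner and D.~Voiculescu, Exact sequences for $K$-groups and Ext-groups of certain cross-product C$^*$-algebras, J.\ Operator Theory 4 (1980), 93--118.
\item[{[Ra]}] T.~Rainone, MF actions and K-theoretic dynamics, arXiv:1404.4389.
\item[{[S1]}] C.~Schafhauser, Cuntz--Pimsner algebras, crossed products, and $K$-theory, arXiv:1503.00606.
\item[{[S2]}] C.~Schafhauser, Subalgebras of simple AF-algebras, Ann.\ of Math.\ 192 (2020), 309--352.
\item[{[S3]}] C.~Schafhauser, On the AF embedding problem, arXiv:2611.27471.
\item[{[Sp]}] J.~S.~Spielberg, Embedding C$^*$-algebra extensions into AF algebras, J.\ Funct.\ Anal.\ 81 (1988), 325--344.
\item[{[St]}] E.~Stiemke, \"Uber positive L\"osungen homogener linearer Gleichungen, Math.\ Ann.\ 76 (1915), 340--342.
\item[{[Vo]}] D.~Voiculescu, Almost inductive limit automorphisms and embeddings into AF-algebras, Ergodic Theory Dynam.\ Systems 6 (1986), 475--484.
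\end{itemize}}

\end{document}
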